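\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ress}{r_{\mathrm{ess}}}

\begin{document}

\title[Discontinuous observables and essential spectrum]
{A short proof that discontinuous observables force essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butterley and Smania bounded from below the essential spectral radius of the
transfer operator of an interval map on Banach spaces that contain the
characteristic functions of intervals. We give a short, elementary proof of
their four theorems. It shows that the lower bounds hold for every piecewise
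$C^1$ map preserving Lebesgue measure, with no H\"older, Markov or pressure
condition.
\end{abstract}

\subjclass[2020]{37C30, 37A05, 37A25}
\keywords{transfer operator, Koopman operator, essential spectrum, Besov space}

\maketitle

\section{Introduction}

The transfer operator of a piecewise expanding map describes correlations by
finitely many eigenvalues, up to an error whose rate is set by the essential
spectral radius (see Baladi \cite{Bal}). This radius depends on the space of
observables, and one would like to know how small a good choice of space can
make it. Keller \cite{Kel} computed it for functions of bounded variation.
For smooth expanding maps, Collet and Isola \cite{CI} showed that on $C^r$ it
tends to zero as $r$ grows. For non-Markov maps, Butterley, Canestrari and Jain
\cite{BCJ} found a lower bound valid on all reasonable spaces of bounded
functions.

Butterley and Smania \cite{BS} showed that it is already an obstruction for the
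space to contain the characteristic functions of intervals, with a suitable
bound on their norms. Unbounded observables are allowed, so their results apply
to Besov spaces such as those used by Arbieto and Smania \cite{AS}. They build
eigenfunctions from the Collet--Isola series $\sum_n\lambda^n\psi\circ T^n$. For
their main theorem they estimate the Besov norm of each term through its
$p$-variation, and obtain non-vanishing from orthogonality in $L^2$. For
nonlinear maps, when the norms of characteristic functions are only known to be
bounded, they add a second series, controlled by spectral theory on $C^r$, and
show that the sum is nonzero by identifying the range of the first series with
a Cantor set.

Here we prove all of their theorems without these tools, using two
observations.
\begin{itemize}
\item[-] If $\psi$ is expanded in characteristic functions of intervals
\emph{before} it is composed with $T^n$, the required estimate is just the mean
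value theorem.
\item[-] The lower bound on the essential spectral radius needs no
eigenfunctions. Since $1_J=L^n(1_J\circ T^n)$, where $L$ is the transfer
operator, a small radius would trap every $1_J$ in one finite dimensional space.
\end{itemize}
Theorem~\ref{main} below contains Theorems 1, 2 and 3 of \cite{BS}, and
Theorem~\ref{natural} contains their Theorem 4.

Several ingredients are borrowed. The eigenfunctions and the form of $\psi$ are
those of \cite{CI,BS}. Counting the intervals in $T^{-n}J$ goes back at least to
a remark on Sobolev spaces in \cite[\S2]{BCJ}. The atomic description of
$B^s_{1,1}$ is due to de Souza \cite{dS}, and estimating an operator atom by
atom is the method of \cite{AS}. Lemma~\ref{holder} is the standard dyadic
approximation, of which \cite{BS} uses a $p$-variation version. Relating the
growth of preimages to spectral subspaces, as in Proposition~\ref{trap}, is a
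familiar idea in local spectral theory (see Laursen and Neumann \cite{LN}, and
recently Aznay, Chabbabi and Zariouh \cite{ACZ}). The only outside result used
in the proofs is the Riesz decomposition recalled in Section~\ref{sec:ess}.

Throughout, $I=[0,1]$, $m$ is Lebesgue measure, $|A|=m(A)$, intervals have
positive length, and functions that agree almost everywhere are identified. Let
$I_1,\dots,I_k$ be disjoint open intervals covering $I$ up to a finite set. Let
$T\colon\bigcup_iI_i\to I$ be a map each of whose branches $T|_{I_i}$ extends to
a $C^1$ diffeomorphism of $\overline{I_i}$ onto its image. Its transfer operator
on $L^1(I)$ is
\[
Lf(x)=\sum_{Ty=x}\frac{f(y)}{|DT(y)|}.
\]

\subsection{Growth of derivatives}
Let $\mathcal P^n$ be the family of intervals of monotonicity of $T^n$, that is,
of nonempty sets
$I_{i_0}\cap T^{-1}I_{i_1}\cap\dots\cap T^{-(n-1)}I_{i_{n-1}}$, with
$\mathcal P^0=\{I\}$. For $P\in\mathcal P^n$ and $t\in[0,1]$ put
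\[
\theta_P=\sup_P\frac1{|DT^n|},\qquad
\Theta^n(t)=\sum_{P\in\mathcal P^n}\theta_P^{\,t},\qquad
\Theta^\infty(t)=\lim_{n}\Theta^n(t)^{1/n}.
\]
The limit exists because the chain rule makes $\Theta^n(t)$ submultiplicative.
For every interval $J\subset I$, monotonicity and the mean value theorem show
that
\begin{equation}\label{mvt}
P\cap T^{-n}J\ \text{ is null or an interval of length at most }\ \theta_P|J|.
\end{equation}
Taking $J=I$ gives $\Theta^n(t)\ge\sum_P|P|^t\ge1$. Also
$\Theta^n(0)=\#\mathcal P^n\le k^n$, so $\Theta^\infty(0)\le k$.

\section{Main results}

We make the following standing assumptions.
\begin{itemize}
\item[-] The measure $m$ is $T$-invariant.
\item[-] $B$ is a complex Banach space, continuously embedded in $L^1(I)$, and
$1_J\in B$ for every interval $J\subset I$.
\item[-] $L$ restricts to a bounded operator on $B$.
\end{itemize}

\subsection{Lower bound for the essential spectral radius}
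The Besov space $B^s_{1,1}$ is defined in Section~\ref{sec:besov}.

\begin{mainthm}\label{main}
Suppose that there are $s\in(0,1]$ and $C>0$ such that
\begin{equation}\label{hyp}
\|1_J\|_B\le C|J|^{1-s}\quad\text{for every interval }J\subset I.
\end{equation}
Then the following hold.
\begin{itemize}
\item[(a)] If $s<1$, then $B^s_{1,1}$ is continuously embedded in $B$.
\item[(b)] $\ress(L,B)\ge1/\Theta^\infty(1-s)$.
\item[(c)] Assume that $|DT|\not\equiv1$. Assume also that either $s<1$ and the
branches extend to $C^{1+\beta}$ diffeomorphisms with $\beta>s$, or the branches
are affine. Then every $\lambda\in\mathbb C$ with
$|\lambda|<1/\Theta^\infty(1-s)$ is an eigenvalue of $L$ on $B$, with an
infinite dimensional eigenspace.
\end{itemize}
\end{mainthm}

\begin{rem}
The case $s<1$ gives Theorem 1 of \cite{BS}, where (b) is obtained only for
$C^{1+\beta}$ branches with $\beta>s$. For $s=1$, condition \eqref{hyp} reads
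$\|1_J\|_B\le C$, and $1/\Theta^\infty(0)\ge1/k$. So (b) and (c) give their
Theorem 2, on piecewise affine maps. Part (b) also gives their Theorem 3, the
bound $\ress(L,B)\ge1/k$, without its hypotheses of higher smoothness,
expansion, full branches and small pressure.
\end{rem}

\begin{rem}
The condition $|DT|\not\equiv1$ holds for every expanding map. It is implicit in
\cite{BS}, where the construction of eigenfunctions starts from a nonzero element
of $\ker L$, and it is necessary for (c). Indeed, if $|DT|\equiv1$, then the
invariance relation $L1=1$ says that almost every point has exactly one
preimage. Then $L$ is an isometry of $L^1(I)$ and has no eigenvalue of modulus
less than one.
\end{rem}

\subsection{Natural spaces of functions}
Extend functions by zero outside $I$. Following \cite{BS}, call a seminorm $N$
on $B$ \emph{purely natural of degree $t\in\mathbb R$} if there is $K\ge1$ with
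the following property. Whenever $f\in B$ and $u$ is an invertible affine map of
$\mathbb R$ with $u^{-1}(\supp f)\subset I$, we have $f\circ u\in B$ and
\[
K^{-1}|u'|^tN(f)\le N(f\circ u)\le K|u'|^tN(f).
\]
A norm is \emph{natural} if it is a finite sum of purely natural seminorms.

\begin{mainthm}\label{natural}
Suppose that the norm of $B$ is natural and that $\ress(L,B)<1$, as is the case
when $L$ has a spectral gap. Then there are $s\in(0,1]$ and $C\ge1$ such that
\begin{equation}\label{scale}
C^{-1}|J|^{1-s}\le\|1_J\|_B\le C|J|^{1-s}
\quad\text{for every interval }J\subset I,
\end{equation}
and one of the following holds.
\begin{itemize}
\item[I.] $s=1$ and $\ress(L,B)\ge1/k$.
\item[II.] $s<1$, the space $B^s_{1,1}$ is continuously embedded in $B$, and
$\ress(L,B)\ge1/\Theta^\infty(1-s)$.
\end{itemize}
\end{mainthm}

This is Theorem 4 of \cite{BS}, again with the extra hypotheses on $T$ removed.

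\section{Preliminaries}

\subsection{Koopman operator and essential spectral radius}\label{sec:ess}
Let $Uf=f\circ T$. Since $m$ is invariant, $U$ is an isometry of $L^1(I)$, and
$\int g\,LUf\,dm=\int(gf)\circ T\,dm=\int gf\,dm$ for all bounded $g$. Hence, on
$L^1(I)$,
\begin{equation}\label{LU}
LU=\mathrm{Id}\qquad\text{and}\qquad L-\lambda=L(\mathrm{Id}-\lambda U).
\end{equation}
We do not assume that $U$ preserves $B$. However,
\begin{equation}\label{pull}
U^n1_J=\sum_{P\in\mathcal P^n}1_{P\cap T^{-n}J}
\end{equation}
is a step function, and so belongs to $B$.

The radius $\ress(L,B)$ is the least $r\ge0$ such that the spectrum in
$\{|z|>r\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
If $\rho>\ress(L,B)$, the Riesz projection for the finitely many eigenvalues of
modulus at least $\rho$ gives a splitting $B=E\oplus F$ into closed invariant
subspaces, where $\dim E<\infty$ and $L|_F$ has spectral radius less than $\rho$
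\cite[\S III.6]{Kato}. Thus there is $C_\rho$ such that
\begin{equation}\label{riesz}
\dist_B(L^nf,E)\le C_\rho\,\rho^n\|f\|_B\qquad(f\in B,\ n\ge0).
\end{equation}

\begin{prop}\label{trap}
Let $M>0$. If $\limsup_n\|U^n1_J\|_B^{1/n}\le M$ for every interval $J\subset I$,
then $\ress(L,B)\ge1/M$.
\end{prop}

\begin{proof}
Otherwise choose $\rho$ with $\ress(L,B)<\rho<1/M$. Since $1_J=L^nU^n1_J$,
inequality \eqref{riesz} gives
\[
\dist_B(1_J,E)\le C_\rho\,\rho^n\|U^n1_J\|_B\longrightarrow0.
\]
So the finite dimensional space $E$ contains every $1_J$, which is impossible.
\end{proof}

\subsection{The Besov space $B^s_{1,1}$}\label{sec:besov}
For $s\in(0,1]$, let $X^s$ be the space of functions that can be written as
\begin{equation}\label{rep}
f=\sum_jc_j1_{J_j}\quad\text{with}\quad\sum_j|c_j|\,|J_j|^{1-s}<\infty,
\end{equation}
where the $J_j$ are subintervals of $I$. The series converges absolutely in
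$L^1(I)$, because $|J_j|\le|J_j|^{1-s}$. Let $\|f\|_s$ be the infimum of the
second sum over all such representations. For $s<1$ we take $B^s_{1,1}=X^s$ as
the definition of the Besov space, exactly as in \cite{BS}; for its agreement
with the classical definition see de Souza \cite{dS}.

\begin{lemma}\label{holder}
Let $0<s<\beta\le1$. If $\phi$ is $\beta$-H\"older on a closed interval
$J\subset I$, then $\phi1_J\in X^s$.
\end{lemma}

\begin{proof}
Let $H$ be the H\"older constant. Cut $J$ into $2^n$ equal intervals. Let
$\phi_n$ equal, on each of them, the value of $\phi$ at its left endpoint, and
let $\phi_n=0$ outside $J$. Then
$\phi1_J=\phi_0+\sum_{n\ge1}(\phi_n-\phi_{n-1})$ in $L^1(I)$. The $n$th
difference is a combination of $2^n$ characteristic functions of intervals of
length at most $2^{-n}$, with coefficients of modulus at most $H2^{-n\beta}$.
This is a representation \eqref{rep}, since
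\[
\sum_{n\ge1}2^n\cdot H2^{-n\beta}\cdot2^{-n(1-s)}
=H\sum_{n\ge1}2^{-n(\beta-s)}<\infty.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pull}, \eqref{hyp} and \eqref{mvt},
\begin{equation}\label{atom}
\|U^n1_J\|_B\le C\sum_{P\in\mathcal P^n}(\theta_P|J|)^{1-s}
=C\,\Theta^n(1-s)\,|J|^{1-s}.
\end{equation}
Together with Proposition~\ref{trap}, this proves (b).

Let $f\in X^s$ be written as in \eqref{rep}. By \eqref{atom}, the series
$\sum_jc_jU^n1_{J_j}$ converges absolutely in $B$. It converges to $U^nf$ in
$L^1(I)$, so its sum in $B$ is $U^nf$. Taking the infimum over representations,
we get
\begin{equation}\label{key}
U^nf\in B\quad\text{and}\quad\|U^nf\|_B\le C\,\Theta^n(1-s)\,\|f\|_s
\qquad(n\ge0).
\end{equation}
The case $n=0$ is (a).

For (c), let $|\lambda|<1/\Theta^\infty(1-s)$ and $\psi\in X^s\cap\ker L$. By
\eqref{key}, the series
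\[
h=\sum_{n\ge0}\lambda^nU^n\psi
\]
converges in $B$, hence in $L^1(I)$, and $(\mathrm{Id}-\lambda U)h=\psi$. This
identity shows that the linear map $\psi\mapsto h$ is injective. By \eqref{LU},
it also gives $(L-\lambda)h=L\psi=0$. So it suffices to show that
$X^s\cap\ker L$ is infinite dimensional.

If the intervals $T(I_i)$ were pairwise disjoint, then $L1=1$ would force
$|DT|\equiv1$. Hence some two of them, $T(I_a)$ and $T(I_b)$, overlap. For a
closed interval $J\subset T(I_a)\cap T(I_b)$, set
\[
\psi_J=|DT|\,\bigl(1_{I_a\cap T^{-1}J}-1_{I_b\cap T^{-1}J}\bigr).
\]
Then $L\psi_J=1_J-1_J=0$. Moreover $\psi_J\in X^s$: in the affine case it is a
step function, and in the other case Lemma~\ref{holder} applies to $|DT|$ with
exponent $\min\{\beta,1\}>s$. Infinitely many disjoint intervals $J$ give
infinitely many nonzero functions $\psi_J$ with disjoint supports, and these are
linearly independent.
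\end{proof}

\begin{proof}[Proof of Theorem \ref{natural}]
Write $\|\cdot\|_B=\sum_iN_i$, with $N_i$ purely natural of degree $t_i$. For an
interval $J$ we have $1_J=1_I\circ u$, where $u$ is affine and $|u'|=1/|J|$. So
$N_i(1_J)$ is comparable to $|J|^{-t_i}N_i(1_I)$, uniformly in $J$. Since
$|J|\le1$, summing over $i$ gives \eqref{scale} with
\[
s=1+\max\{t_i: N_i(1_I)>0\}.
\]

By \eqref{scale}, the functions
$1_{[0,\varepsilon]}=1_I-1_{[\varepsilon,1]}$ stay bounded in $B$ as
$\varepsilon\to0$. Their norms are at least $C^{-1}\varepsilon^{1-s}$, so
$s\le1$.

If $s\le0$, then $\|1_J\|_B\le C|J|$ for every $J$, and \eqref{pull} gives
$\|U^n1_J\|_B\le C|T^{-n}J|\le C$. Proposition~\ref{trap} would then give
$\ress(L,B)\ge1$, contrary to the hypothesis. Thus $s\in(0,1]$, and the two
cases follow from Theorem~\ref{main}(a), (b) and $\Theta^\infty(0)\le k$.
\end{proof}

\end{document}
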